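\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setS}{\mathbb{S}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setZ}{\mathbb{Z}}

\begin{document}
\title[A short proof of the parallel transport theorem]
{A short proof of the parallel transport theorem for Seifert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractional monodromy extends Duistermaat's monodromy to loops that cross
critical values of an integrable Hamiltonian system. For systems with two
degrees of freedom and a circle action, it is computed by a theorem of
Martynchuk and Efstathiou on parallel transport along Seifert manifolds. We
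give a short proof of this theorem in full generality. It uses
Poincar\'e--Lefschetz duality and a single circle-valued function, which is
supplied by the definition of the Euler number. Neither Seifert invariants nor
a decomposition of the manifold are needed.
\end{abstract}

\maketitle

\section{Introduction}

An \textit{integrable Hamiltonian system} with two degrees of freedom is given
by a map
\[
F=(J,H)\colon M\to\setR^2
\]
on a symplectic $4$-manifold, with Poisson commuting and almost everywhere
independent components. If $F$ is proper, its connected regular fibers are tori.
Following a homology cycle of such a torus around a loop $\gamma$ of regular
values, one may come back to a different cycle. This is the \textit{monodromy}
of Duistermaat \cite{Du}. If $F$ is invariant under a circle action that is free
on $F^{-1}(\gamma)$, the monodromy is determined by the Euler number of this
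action \cite[\S4.3.2]{BF}, \cite{EM}.

Nekhoroshev, Sadovski\'i and Zhilinski\'i \cite{NSZ} discovered that a subgroup
of cycles can sometimes be followed even when $\gamma$ crosses critical values.
The result, called \textit{fractional monodromy}, was given a homological
formulation in \cite{Gi,To,EB}. Martynchuk and Efstathiou \cite{ME} then computed
it for circle actions that have no fixed points over $\gamma$. They showed that
the subgroup has index $N$, the least common multiple of the orders of the
exceptional orbits, and that the fractional monodromy matrix is
\[
\begin{pmatrix}1&e\\0&1\end{pmatrix},
\]
where $e$ is the Euler number of the Seifert manifold $F^{-1}(\gamma)$. See
\cite{MBE} for a survey and \cite{EHS} for a later application.

Their main theorem, Theorem~\ref{main} below, is purely topological. It is proved
in \cite{ME} by four separate arguments: for the existence of the transport, its
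uniqueness, the Euler number, and the index $N$. In the present paper we read the
theorem in cohomology, where it comes down to two observations.

(i) A generic orbit is homologous to $r$ times an exceptional orbit of order $r$.
So every integral cohomology class takes a value divisible by $N$ on it.

(ii) The Euler number is defined by a circle-valued function that is singular
along one orbit. If this orbit is placed on the torus along which the manifold is
cut, the function gives a cohomology class of the cut manifold. This class takes
the value $N$ on a generic orbit, and it jumps by $Ne$ across the cut.

Observation (i) gives the index, and (ii) gives the other three assertions.

\subsection{The $1{:}(-2)$ resonance}

Homology and cohomology are taken with integer coefficients. Let $X$ be a compact
manifold with $\partial X=X_0\sqcup X_1$.

\begin{definition}[\cite{EB,ME}]\label{def:pt}
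A cycle $\alpha_1\in H_1(X_1)$ is a \textit{parallel transport} of
$\alpha_0\in H_1(X_0)$, written $\alpha_0\mapsto\alpha_1$, if
$(\alpha_0,-\alpha_1)$ lies in the image of
$\partial_*\colon H_2(X,\partial X)\to H_1(\partial X)$. By exactness, this means
that $\alpha_0$ and $\alpha_1$ become equal in $H_1(X)$.
\end{definition}

We first illustrate (i) and (ii); nothing below depends on this illustration. The
system of \cite{NSZ} is defined on $\setC^2$ by
\[
J=\tfrac12|z|^2-|w|^2,\qquad
H=-\operatorname{Re}(z^2w)+\bigl(\tfrac12|z|^2+|w|^2\bigr)^2 .
\]
It is invariant under the action $(z,w)\mapsto(tz,t^{-2}w)$, $|t|=1$. This action
multiplies the function $g=z^2+\bar w$ by $t^2$. The zeros of $g$ form one orbit
for each value of $s=|w|$, and $F$ maps this orbit to the point
$(s/2-s^2,\ s^2+(s/2+s^2)^2)$. Thus, for a small circle $\gamma$ around the
origin, $g$ vanishes on $F^{-1}(\gamma)$ along a single orbit, and it does so
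transversally.

Cut $F^{-1}(\gamma)$ along the torus containing this orbit, and call the result
$X$. Let $(a,b)$ be a homology basis of the torus, with $b$ an orbit. The winding
number of $g$ is a class in $H^1(X)$. It equals $2$ on $b$, and its values on the
two boundary copies $a_0,a_1$ of $a$ differ by $\pm1$. Duality turns this class
into the transport $2a_0\mapsto 2a_1\pm b_1$. A transport of $a_0$ itself would be
dual to a class that equals $1$ on $b$. There is no such class, because $b$ is
twice the short orbit in the plane $z=0$.

\subsection{Outline of the paper}

Section~\ref{sec:seifert} contains the definitions, the main theorem, and the
formula for the Euler number in terms of fixed points. In
Section~\ref{sec:systems} we draw the consequences for integrable systems. The
main theorem is proved in Section~\ref{sec:proof}, which relies only on
Definition~\ref{def:pt} and Subsections~\ref{sub:fib} and~\ref{sub:pt}. Earlier
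arguments are compared with ours in Section~\ref{sec:discussion}.

\section{Seifert manifolds and parallel transport}\label{sec:seifert}

\subsection{Seifert fibrations and the Euler number}\label{sub:fib}

Let $\setS^1\subset\setC$ be the unit circle.

\begin{definition}
A \textit{Seifert manifold} is a compact connected oriented $3$-manifold $X$ with
an effective $\setS^1$ action that has no fixed points and is free on
$\partial X$. The projection $\rho\colon X\to B=X/\setS^1$ is its \textit{Seifert
fibration}.
\end{definition}

By the slice theorem \cite[Theorem I.2.1]{Au}, $B$ is a surface. We orient it so
that the base followed by the orbit gives the orientation of $X$. An orbit with
isotropy group $\setZ_r$, $r>1$, is \textit{exceptional of order $r$}. Let $N$ be
the least common multiple of these orders, with $N=1$ if there are none. Then
$X/\setZ_N\to B$ is a principal bundle for the circle $\setS^1/\setZ_N$. Its
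trivializations over a set $U\subset B$ are the same thing as continuous maps
\[
u\colon\rho^{-1}(U)\to\setS^1,\qquad u(t\cdot x)=t^N u(x).
\]
We call such a map a \textit{phase of weight $N$}.

\begin{definition}[\cite{ME}]
The \textit{Euler number} $e(E)$ of a closed Seifert manifold $E$ is $1/N$ times
the Euler number of the circle bundle $E/\setZ_N\to E/\setS^1$.
\end{definition}

A circle bundle over a closed connected oriented surface has a section away from
any prescribed point, since the punctured surface is homotopy equivalent to a
graph. Its Euler number is the index of the section at that point
\cite[\S11]{BT}. In terms of phases this reads as follows. \textit{For any free
orbit $O\subset E$ there is a phase $u$ of weight $N$ on $E\setminus O$, and}
\begin{equation}\label{euler}
N e(E)=-\deg u|_{\partial D}.
\end{equation}
Here $D\subset E$ is a local section over a small disk around the point
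$\rho(O)$, oriented by the base. The minus sign appears because the section
$\{u=1\}$ is obtained from $D$ on multiplying by $u^{-1}$. As in \cite{ME}, the
Hopf fibration has Euler number $-1$. Passing from $u$ to a power of $u$ shows
that $N$ may be replaced by any multiple without changing $e(E)$.

\subsection{The main theorem}\label{sub:pt}

Let $X$ be a Seifert manifold whose boundary consists of two tori $X_0$ and
$X_1$. We orient them so that $\partial X=X_0-X_1$. Let $f\colon X_0\to X_1$ be an
orientation preserving equivariant homeomorphism, and let $X(f)$ be the closed
Seifert manifold obtained by gluing $X_0$ to $X_1$ with $f$.

Choose a positive basis $(a_0,b_0)$ of $H_1(X_0)$ in which $b_0$ is the class of
an orbit, and put $a_1=f_*a_0$ and $b_1=f_*b_0$. With these orientations,
\begin{equation}\label{orient}
\partial B=\rho_*a_0-\rho_*a_1 .
\end{equation}

\begin{theorem}[{\cite[Theorem 2.5]{ME}}]\label{main}
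A cycle in $H_1(X_0)$ has a parallel transport along $X$ if and only if it is an
integer combination of $Na_0$ and $b_0$. The transport is unique and is given by
\[
Na_0\mapsto Na_1+kb_1,\qquad b_0\mapsto b_1 .
\]
The integer $k$ depends only on the isotopy class of $f$, and $e(X(f))=k/N$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\begin{remark}
Connectedness of $X$ and positivity of the basis are implicit in \cite{ME}.
Replacing $a_0$ by $-a_0$ only changes the sign of $k$.

One may also let $f$ merely carry oriented orbits to oriented orbits. In
coordinates, $f(x,y)=(\varphi(x),h_x(y))$, where $y\in\setR/\setZ$ runs along the
orbits. After lifting $h_x$ to $\setR$, the formula
$(1-s)h_x(y)+s(h_x(0)+y)$ gives a fiber preserving isotopy from $f$ to an
equivariant map. This isotopy changes neither $f_*$ nor the fibration of $X(f)$.
\end{remark}

\subsection{Fillings and fixed points}

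In applications, Theorem~\ref{main} is combined with the following formula, which
we include for completeness. Its proof is the cobordism argument of \cite{ME},
together with a computation on the sphere. The Euler number of a disjoint union
is understood as the sum over the components.

\begin{theorem}[{\cite[Theorem 2.8]{ME}}]\label{fixed}
Let $\setS^1$ act smoothly on a compact oriented $4$-manifold $W$, effectively on
each component. Suppose that there are finitely many fixed points
$p_1,\dots,p_\ell$, none of them on $\partial W$. Write the action near $p_j$, in
positively oriented coordinates, as $(z,w)\mapsto(t^{m_j}z,t^{-n_j}w)$. Then
\[
e(\partial W)=\sum_{j=1}^{\ell}\frac1{m_jn_j}.
\]
\end{theorem}

\begin{proof}
Remove small invariant open balls around the fixed points, and call the rest $Z$.
Let $N$ be a common multiple of the isotropy orders in $Z$. By the slice theorem,
$Y=Z/\setS^1$ is a compact oriented topological $3$-manifold and
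$Z/\setZ_N\to Y$ is a principal circle bundle. Its Euler class vanishes on the
null-homologous cycle $\partial Y$. Hence $e(\partial W)$ is the sum of the Euler
numbers of the spheres bounding the balls.

Conjugating $z$ or $w$ changes the sign of one weight and reverses the
orientation. So it suffices to show that $e(S^3)=-1/(mn)$ for the action
$(t^mz,t^nw)$ with coprime $m,n>0$. The function $g=z^n-w^m$ vanishes on $S^3$
along one free orbit, and $u=g/|g|$ is a phase of weight $mn$ elsewhere. The base
is $(\setC^2\setminus0)/\setC^*$ with its complex orientation, and $u$ is
invariant under the positive reals in $\setC^*$. The points $(z,1)$ with $z$ near
$1$ give a chart of the base around the orbit in question. Since $g(z,1)=z^n-1$
has a simple zero at $z=1$, we get $\deg u|_{\partial D}=1$. Now
apply~\eqref{euler}.
\end{proof}

\section{Fractional monodromy in integrable systems}\label{sec:systems}

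\subsection{Systems with a circle action}

Let the integral map $F$ be proper and invariant under an effective circle action.
Let $\gamma$ be a simple closed curve such that $E=F^{-1}(\gamma)$ is a closed
Seifert manifold and $T=F^{-1}(\gamma(0))$ is a regular torus consisting of free
orbits. Cutting $E$ along $T$ gives a manifold $X$. As in the definition of
fractional monodromy in \cite{ME}, we require $X$ to be connected.
\textit{Fractional monodromy along $\gamma$} is the parallel transport along $X$,
provided that this is an automorphism of the group of transportable cycles in
$H_1(T)$. Choose a basis $(a,b)$ of $H_1(T)$ as in Subsection~\ref{sub:pt}.

\begin{theorem}[\cite{ME}]\label{systems}
Fractional monodromy along $\gamma$ is the automorphism
\[
Na\mapsto Na+Ne(E)\,b,\qquad b\mapsto b
\]
of the group spanned by $Na$ and $b$. If $E$ is the oriented boundary of a compact
manifold $W=F^{-1}(U)$ containing finitely many fixed points, then
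$e(E)=\sum_j1/(m_jn_j)$, the sum being taken over these points.
\end{theorem}

\begin{proof}
We have $E=X(f)$, where $f$ identifies the two copies of $T$. Apply
Theorems~\ref{main} and~\ref{fixed}.
\end{proof}

\subsection{Example: the $m{:}(-n)$ resonance}

Let $M=\setC^2$ with the action $(t^mz,t^{-n}w)$, where $m,n>0$ are coprime.
Suppose that the compact manifold $W$ in Theorem~\ref{systems} contains the
origin. The coordinate axes are connected and unbounded, so both of them meet
$E=\partial W$. Their isotropy orders are $m$ and $n$, and all other orbits are
free. Hence $N=mn$ and $e(E)=1/(mn)$, and the fractional monodromy is
$mn\,a\mapsto mn\,a+b$, $b\mapsto b$.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We identify $H^1(X)$ with $\operatorname{Hom}(H_1(X),\setZ)$. Since $X$ is
connected, the class $b\in H_1(X)$ of the loop $t\mapsto t\cdot x$ does not depend
on $x\in X$. In particular, $b_0$ and $b_1$ both equal $b$ in $H_1(X)$. The first
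lemma is duality written in coordinates.

\begin{lemma}\label{dual}
We have $\alpha_0\mapsto\alpha_1$ if and only if there is a class $\xi\in H^1(X)$
with
\[
\alpha_i=\xi(b)\,a_i-\xi(a_i)\,b_i,\qquad i=0,1 .
\]
\end{lemma}

\begin{proof}
For a compact oriented $3$-manifold, the duality isomorphisms
$H^1(X)\cong H_2(X,\partial X)$ and $H^1(\partial X)\cong H_1(\partial X)$ carry
the restriction $H^1(X)\to H^1(\partial X)$ to $\partial_*$, up to an overall sign
\cite[Theorem VI.9.2]{Br}. On the torus $X_i$, with its positive basis
$(a_i,b_i)$, the class $\xi$ is dual to $\alpha_i=\xi(b)a_i-\xi(a_i)b_i$. Since
$\partial X=X_0-X_1$, the image of $\partial_*$ consists of the resulting pairs
$(\alpha_0,-\alpha_1)$.
\end{proof}

\begin{lemma}\label{phase}
There is a class $\eta\in H^1(X)$ with
\[
\eta(b)=N,\qquad \eta(a_0)-\eta(a_1)=Ne(X(f)).
\]
\end{lemma}

\begin{proof}
Let $T\subset X(f)$ be the gluing torus. Choose an orbit $O\subset T$ and a phase
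$u$ of weight $N$ on $X(f)\setminus O$. Then $u$ is defined on $X(f)\setminus T$,
which is the interior of $X$. Its degree along loops is a class $\eta\in H^1(X)$,
and $\eta(b)=N$.

Represent the class $a_0=a_1$ of $T$ by a loop that meets each orbit of $T$ once.
Thicken this loop to an annulus $A$ that is a section over a neighborhood of the
circle $T/\setS^1$, and orient $A$ by the base. Its boundary circles are $a_0$ and
$a_1$ pushed into the interior of $X$. The complementary part of the base is a
copy of $B$, so \eqref{orient} gives $\partial A=a_1-a_0$. The annulus meets $O$
in one point. If $D\subset A$ is a small disk around this point, then
by~\eqref{euler}
\[
\eta(a_1)-\eta(a_0)=\deg u|_{\partial A}=\deg u|_{\partial D}=-Ne(X(f)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $x$ lies on an exceptional orbit of order $r$, the loop $t\mapsto t\cdot x$ runs
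$r$ times around this orbit. So $b$ is divisible by $r$ in $H_1(X)$. Hence $N$
divides $\xi(b)$ for every $\xi\in H^1(X)$. By Lemma~\ref{dual}, only combinations
of $Na_0$ and $b_0$ can be transported.

We know that $b_0\mapsto b_1$. Taking $\xi=\eta$ in Lemma~\ref{dual} gives
$Na_0-\eta(a_0)b_0\mapsto Na_1-\eta(a_1)b_1$. Therefore
\[
Na_0\mapsto Na_1+kb_1,\qquad k=\eta(a_0)-\eta(a_1)=Ne(X(f)).
\]

For uniqueness, suppose that $0\mapsto\alpha_1$. In Lemma~\ref{dual} we then have
$\xi(b)=0$, so $\alpha_1=qb_1$ for some $q\in\setZ$. As $\alpha_1$ vanishes in
$H_1(X)$, we get $0=\eta(qb)=qN$, and so $\alpha_1=0$.

By uniqueness, $k$ is determined by $f_*$, hence by the isotopy class of~$f$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The theorems above are due to Martynchuk and Efstathiou \cite{ME}. So is the use
of the bundle $X/\setZ_N\to B$ in this problem: a level set of our phase $u$ is the
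lifted section with which they transport $Na_0$. The rest of their proof has three
further parts. Uniqueness is derived, following \cite{EB}, from the rank of the
image of $\partial_*$. The Euler number is found by constructing and modifying two
local sections. The index $N$ is obtained by isolating each exceptional orbit in a
separate Seifert manifold, closing this manifold up, and applying the previous
steps to it. Here the first part is the equation $qN=0$, the second is the choice
$O\subset T$, and the third is the divisibility of~$b$.

One can also extract Theorem~\ref{main} from the classical structure theory of
Seifert manifolds \cite{JN,Ha}. On that route one drills out the exceptional
orbits, introduces their Seifert invariants $(r_j,\beta_j)$, derives a presentation
of $H_1(X)$, and solves for the relations among the boundary cycles. One must then
identify the sum $\sum_j\beta_j/r_j$ that appears, up to sign, with the Euler number
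defined by the quotient bundle. Closely related statements are known for horizontal
surfaces: see \cite[Proposition 2.2]{Ha} for their boundary slopes and
\cite[\S3]{Ja} for their minimal degree $N$. None of these steps or results is
needed in Section~\ref{sec:proof}.

Our tools are classical. Evaluating cohomology classes on an orbit, and relating
them to equivariant maps to the circle, goes back to Conner and Raymond \cite{CR}.
Eisenbud and Neumann \cite{EN} systematically describe surfaces in Seifert pieces
by classes in $H^1$. For standard monodromy, the rotation forms of \cite{EGMS},
which are closed $1$-forms with poles, play a role similar to that of $du/u$. Our
contribution is the way in which these tools are combined, which we have not seen
elsewhere.

\begin{thebibliography}{99}

\bibitem{Au} M.~Audin, \emph{Torus actions on symplectic manifolds},
Birkh\"auser, 2004.

\bibitem{BF} A.~V. Bolsinov and A.~T. Fomenko, \emph{Integrable Hamiltonian
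systems: geometry, topology, classification}, CRC Press, 2004.

\bibitem{BT} R.~Bott and L.~W. Tu, \emph{Differential forms in algebraic
topology}, Springer, 1982.

\bibitem{Br} G.~E. Bredon, \emph{Topology and geometry}, Springer, 1993.

\bibitem{CR} P.~E. Conner and F.~Raymond, \emph{Injective operations of the toral
groups}, Topology \textbf{10} (1971), 283--296.

\bibitem{Du} J.~J. Duistermaat, \emph{On global action-angle coordinates}, Comm.
Pure Appl. Math. \textbf{33} (1980), 687--706.

\bibitem{EB} K.~Efstathiou and H.~W. Broer, \emph{Uncovering fractional
monodromy}, Comm. Math. Phys. \textbf{324} (2013), 549--588.

\bibitem{EGMS} K.~Efstathiou, A.~Giacobbe, P.~Marde\v{s}i\'c, and D.~Sugny,
\emph{Rotation forms and local Hamiltonian monodromy}, J. Math. Phys. \textbf{58}
(2017); arXiv:1608.01579.

\bibitem{EHS} K.~Efstathiou, S.~Hohloch, and P.~Santos, \emph{On the affine
invariant of simple hypersemitoric systems}, arXiv:2411.17509.

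\bibitem{EM} K.~Efstathiou and N.~Martynchuk, \emph{Monodromy of Hamiltonian
systems with complexity 1 torus actions}, J. Geom. Phys. \textbf{115} (2017),
104--115.

\bibitem{EN} D.~Eisenbud and W.~Neumann, \emph{Three-dimensional link theory and
invariants of plane curve singularities}, Princeton University Press, 1985.

\bibitem{Gi} A.~Giacobbe, \emph{Fractional monodromy: parallel transport of
homology cycles}, Differential Geom. Appl. \textbf{26} (2008), 140--150.

\bibitem{Ha} A.~Hatcher, \emph{Notes on basic 3-manifold topology}, online notes,
2000.

\bibitem{Ja} A.~Jackson, \emph{Recognition of Seifert fibered spaces with boundary
is in NP}, arXiv:2306.04612.

\bibitem{JN} M.~Jankins and W.~D. Neumann, \emph{Lectures on Seifert manifolds},
Brandeis University, 1983.

\bibitem{MBE} N.~Martynchuk, H.~W. Broer, and K.~Efstathiou, \emph{Recent advances
in the monodromy theory of integrable Hamiltonian systems}, arXiv:2001.10998.

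\bibitem{ME} N.~Martynchuk and K.~Efstathiou, \emph{Parallel transport along
Seifert manifolds and fractional monodromy}, Comm. Math. Phys. \textbf{356} (2017),
427--449. Theorem numbers refer to arXiv:1609.07003.

\bibitem{NSZ} N.~N. Nekhoroshev, D.~A. Sadovski\'i, and B.~I. Zhilinski\'i,
\emph{Fractional Hamiltonian monodromy}, Ann. Henri Poincar\'e \textbf{7} (2006),
1099--1211.

\bibitem{To} D.~I. Tonkonog, \emph{A simple proof of the geometric fractional
monodromy theorem}, Moscow Univ. Math. Bull. \textbf{68} (2013), 118--121.

\end{thebibliography}

\end{document}
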